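\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[OT2,T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Shan}{\Sha_{\mathrm{nd}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fb}{\mathfrak{b}}

\title[The density of non-square Tate--Shafarevich groups]{The density of non-square Tate--Shafarevich groups for elliptic curves glued along $5$-torsion}
\author{Claude}
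\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2013, Keil and Kloosterman \cite{KK} examined about twenty million abelian surfaces $(E_1\times E_2)/\langle(P_1,P_2)\rangle$, where $P_i$ is a rational point of order $5$ on the elliptic curve $E_i/\Q$. For $49.16\%$ of them the Tate--Shafarevich group, if finite, has order five times a square. We prove that, when the curves are ordered by parameter height, the density of such surfaces exists and equals $1/2$. The same holds when one curve is kept fixed, and for the analogous quotients in every dimension. For points of order $7$, we show that the lower and upper densities lie between $1/4$ and $3/4$. Modulo divisible subgroups, all results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be an abelian variety over $\Q$, and suppose for the moment that its Tate--Shafarevich group $\Sha(A)$ is finite. When $A$ is an elliptic curve, the order of $\Sha(A)$ is a square \cite{Cassels4}. When $A$ is principally polarized, it is a square or twice a square, and Poonen and Stoll \cite{PS} determined how often the second case occurs for hyperelliptic Jacobians. Without a principal polarization, odd primes can also appear to an odd power. Examples were given by Stein \cite{Stein} and, in dimension $2$, by Keil \cite{Keil}. Konstantinou \cite{Konstantinou} has shown that every squarefree integer occurs as the non-square part for some $A$.

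How often an odd prime appears is the subject of \cite{KK}. Every elliptic curve over $\Q$ with a rational point of order $5$ is isomorphic to
\begin{equation}\label{eq:five}
E_d: y^2+(d+1)xy+dy=x^3+dx^2
\end{equation}
for some $d=u/v$ with $u,v$ coprime positive integers, and $P=(0,0)$ has order $5$ on $E_d$. We call $\max\{u,v\}$ the \emph{height} of $d$. Keil and Kloosterman considered the surfaces
\[B_{d_1,d_2}:=(E_{d_1}\times E_{d_2})/\langle(P_1,P_2)\rangle .\]
They gave an algorithm which, from Mordell--Weil bases of the two curves, decides whether $|\Sha(B_{d_1,d_2})|$ is a square or five times a square. In a sample of about twenty million surfaces, the second case occurred with frequency $49.16\%$. To our knowledge, it has remained open whether a density exists, and even whether the lower density is positive.

The criterion of Poonen and Stoll is a sum of local terms. The criterion of \cite{KK} contains a global term as well, which depends on the position of the two Mordell--Weil groups inside the isogeny Selmer groups. These Selmer groups are typically large, and little is known about the rational points. We show that the global term can nevertheless be determined modulo squares outside a set of density zero.

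We work in the following generality. Let $\ell=5$, let $E_i=E_{d_i}$ for $1\le i\le n$, and identify $\langle P_1\rangle\times\dots\times\langle P_n\rangle$ with $\F_\ell^n$, with standard basis $e_1,\dots,e_n$. For a subspace $H\subseteq\F_\ell^n$, put
\[B:=(E_1\times\dots\times E_n)/H.\]
An index $i$ is \emph{glued} if $\pr_i(H)\neq0$ and $e_i\notin H$. If no index is glued, then $B$ is a product of elliptic curves.

We do not assume that Tate--Shafarevich groups are finite. Write $\Shan(A)$ for the quotient of $\Sha(A)[\ell^\infty]$ by its maximal divisible subgroup. This is a finite group, and we define $s(A)$ by
\[|\Shan(A)|=\ell^{s(A)}.\]
An isogeny of $\ell$-power degree does not change the prime-to-$\ell$ part of $\Sha$. So whenever $\Sha(B)$ is finite, its order is a square if $s(B)$ is even, and $\ell$ times a square if $s(B)$ is odd.

\subsection*{Main Results}
Densities are taken over parameters of height at most $N$, as $N\to\infty$. ``Almost all'' means all outside a set of density zero.

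\newtheorem*{density}{Theorem~\ref{thm:density}}
\begin{density}
Let $\ell=5$ and $0\le r<n$. Fix $d_1,\dots,d_r$ and a subspace $H\subseteq\F_5^n$ for which some index $i>r$ is glued. Then the tuples $(d_{r+1},\dots,d_n)$ for which $s(B)$ is odd have density $1/2$.
\end{density}

In particular, exactly half of the surfaces $B_{d_1,d_2}$ have $s$ odd, and this remains true for every fixed value of $d_1$. For most of these surfaces, the answer can be read off without any knowledge of rational points. Let $T(d)$ be the set of primes dividing $uv$. Let $U(d)$ be the set of primes $p\equiv1\bmod5$ dividing $u^2+11uv-v^2$, together with $5$ if $u\equiv7v\bmod25$.

\newtheorem*{criterion}{Theorem~\ref{thm:criterion}}
\begin{criterion}
Let $\ell=5$. For almost all pairs $(d_1,d_2)$,
\[s(B_{d_1,d_2})\equiv|T(d_1)\cap T(d_2)|+|U(d_1)\cup U(d_2)|\pmod 2.\]
\end{criterion}

The main analytic input is Theorem~\ref{thm:vanish}: the Selmer group of the isogeny $E_d\to E_d/\langle P\rangle$ is zero for almost all $d$. The Tamagawa ratio of this isogeny is typically very small. Such ratios have been studied by counting the prime factors of the discriminant in \cite{KLO,CHL,CV}, and we use a count of the same kind. Koymans and Smith \cite{KS} bound Selmer groups of a fixed Galois module in terms of Tamagawa ratios, up to a factor that is bounded on average. Since a bounded factor can change a parity, we need exact vanishing, and so we must also control the largest primes of bad reduction.

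The construction also makes sense for $\ell=7$, with the curves \eqref{eq:seven} below. Here we do not determine the density, but we prove the following bounds.

\newtheorem*{seven}{Theorem~\ref{thm:seven}}
\begin{seven}
Let $\ell=7$. The pairs $(d_1,d_2)$ for which $s(B_{d_1,d_2})$ is odd have lower density at least $1/4$ and upper density at most $3/4$.
\end{seven}

The sample in \cite{KK} was selected using bounds on the conductor as well as on the coefficients. Our results concern the ordering by height only.

\subsection*{Outline of the paper}
Section~\ref{sec:families} sets up the two families. Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:computing} derives a formula for $s(B)$ modulo $2$ and simplifies it for typical parameters. The theorems above are proved in Section~\ref{sec:proofs}.

\section{First properties of the two families}\label{sec:families}

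\subsection{The parameters}
From now on $\ell\in\{5,7\}$. For $\ell=5$ the curve $E_d$ is given by \eqref{eq:five}. For $\ell=7$ and $d\ne1$ it is
\begin{equation}\label{eq:seven}
E_d: y^2+(1+d-d^2)xy+(d^2-d^3)y=x^3+(d^2-d^3)x^2 .
\end{equation}
In both cases $P=(0,0)$ has order $\ell$, and we write $\eta_d:E_d\to E_d/\langle P\rangle$ for the quotient map. The bad primes of $E_d$ are those dividing $G(u,v)F(u,v)$, where
\begin{align*}
\ell=5:&\quad G=uv, && F=u^2+11uv-v^2,\\
\ell=7:&\quad G=uv(u-v), && F=u^3-8u^2v+5uv^2+v^3.
\end{align*}
The splitting field of $F$ is the real subfield of $\Q(\zeta_\ell)$.

Let $T(d)$ be the set of primes dividing $G(u,v)$. Let $U(d)$ be the set of primes $p\equiv1\bmod\ell$ dividing $F(u,v)$, together with $\ell$ itself if $\ell=5$ and $u\equiv7v\bmod25$, or if $\ell=7$ and $u\equiv5v\bmod7$. These two sets are disjoint. We abbreviate $T_i=T(d_i)$ and $U_i=U(d_i)$.

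Let $\cF(N)$ be the set of positive parameters of height at most $N$, so that $|\cF(N)|\sim6N^2/\pi^2$. By M\"obius inversion, for fixed $M$ the pairs $(u,v)$ are equidistributed among the classes $(a,b)\bmod M$ with $\gcd(a,b,M)=1$. In particular, the reductions of $d$ in $\mathbb P^1(\F_p)$, for finitely many primes $p$, are asymptotically uniform and independent.

\subsection{Shared bad primes}
\begin{lemma}\label{lem:shared}
The pairs $(d_1,d_2)$ for which $T_1\cup U_1$ and $T_2\cup U_2$ share a prime $p>Y$ have upper density $O(1/Y)$.
\end{lemma}
\begin{proof}
Let $\nu(p)$ be the number of $d\in\cF(N)$ with $p\mid G(u,v)F(u,v)$. At most $N^2/p$ of these have $p\mid v$. For any other $v$, the integer $u$ lies in $O(1)$ classes modulo $p$. Hence $\nu(p)\ll N^2/p+N$. Each value of $GF$ has $O(1)$ prime factors above $N$, so $\sum_{p>N}\nu(p)\ll N^2$. Together these give $\sum_{p>Y}\nu(p)^2\ll N^4/Y+N^3$.
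\end{proof}

\section{Background}\label{sec:background}

\subsection{The Cassels--Tate Pairing}
Write $D(A)$ for the maximal divisible subgroup of $\Sha(A)[\ell^\infty]$. An isogeny $\phi:A\to B$ maps $D(A)$ onto $D(B)$, because multiplication by some positive integer on $B$ factors through $\phi$.

\begin{theorem}[Cassels, Tate; \cite{Cassels4}, {\cite[\S I.6]{Milne}}]\label{thm:CT}
There is a perfect pairing $\Shan(A)\times\Shan(A^\vee)\to\Q/\Z$, under which an isogeny and its dual are adjoint. For an elliptic curve $E$ it is alternating, so $s(E)$ is even.
\end{theorem}

\subsection{Selmer Groups and the Tamagawa Ratio}
For an isogeny $\phi:A\to B$, put
\[L_p(\phi):=\ker\bigl(H^1(\Q_p,\ker\phi)\to H^1(\Q_p,A)\bigr).\]
The Selmer group $\Sel(\phi)$ is the preimage of $\Sha(A)$ in $H^1(\Q,\ker\phi)$, and there is an exact sequence
\begin{equation}\label{eq:descent}
0\to B(\Q)/\phi A(\Q)\to\Sel(\phi)\to\Sha(A)[\phi]\to0 .
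\end{equation}
The groups $L_p(\phi)$ and $L_p(\phi^\vee)$ are exact annihilators under local duality. All dimensions below are over $\F_\ell$.

\begin{theorem}[Cassels, Greenberg--Wiles; \cite{Cassels8}, {\cite[Theorem 8.7.9]{NSW}}]\label{thm:GW}
If $\ker\phi$ is an $\F_\ell$-vector space $H$ with trivial Galois action, then
\[\dim\Sel(\phi)-\dim\Sel(\phi^\vee)=\sum_{p<\infty}\bigl(\dim L_p(\phi)-\dim H\bigr).\]
\end{theorem}

The general formula has two more terms. Here they cancel: the global invariants contribute $\dim H$, and the real place contributes $-\dim H$.

We identify $\ker\eta_d$ with $\Z/\ell\Z$ and $\ker\eta_d^\vee$ with $\mu_\ell$.

\begin{theorem}[Fisher, \cite{Fisher}]\label{thm:Fisher}
The subgroup $L_p(\eta_d^\vee)$ of $\Q_p^\times/\Q_p^{\times\ell}$ is the whole group if $p\in T(d)$, is trivial if $p\in U(d)$, and is the image of $\Z_p^\times$ otherwise. Dually, in these three cases $L_p(\eta_d)\subseteq H^1(\Q_p,\Z/\ell\Z)$ is zero, the whole group, and the unramified subgroup.
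\end{theorem}

Thus $\Sel(\eta_d^\vee)$ consists of the classes in $\Q^\times/\Q^{\times\ell}$ that are supported on $T(d)$ and are $\ell$th powers at the primes of $U(d)$. Likewise, $\Sel(\eta_d)$ is the group of primitive Dirichlet characters $\chi$ of order dividing $\ell$ that are unramified outside $U(d)$ and satisfy $\chi(p)=1$ for all $p\in T(d)$.

\subsection{Analytic Tools}
We use the Siegel--Walfisz theorem and three further standard facts. The first is the large sieve \cite[Theorem 7.13]{IK}:
\begin{equation}\label{eq:LS}
\sum_{q\le Q}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}\Bigl|\sum_{k\le X}a_k\chi(k)\Bigr|^2\le(Q^2+X)\sum_{k\le X}|a_k|^2 .
\end{equation}

The second is Selberg's upper bound sieve \cite[Chapter 4]{HR}. Let $g$ be the multiplicative function on squarefree integers with $g(p)=(2p-1)/p^2$, and let $\mathcal P$ be a set of primes $p\le z$. Suppose that, for each squarefree product $k$ of primes in $\mathcal P$, a finite sequence of integers has $g(k)X+r_k$ terms divisible by $k$. Then the number of terms with no prime factor in $\mathcal P$ is
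\begin{equation}\label{eq:sieve}
\ll X\prod_{p\in\mathcal P}(1-g(p))+\sum_{k\le z^2}3^{\omega(k)}|r_k|,
\end{equation}
where the sum is over these products $k$ and the implied constant is absolute.

The third follows from the zero-free region for Hecke $L$-functions \cite[Chapter 5]{IK}. For a fixed unitary Hecke character $\xi$ of a number field and a fixed integer $M$,
\begin{equation}\label{eq:Hecke}
\sum_{\Nm\fb\le X,\ (\fb,M)=1}\mu(\fb)\xi(\fb)=o(X).
\end{equation}

\section{Computing the non-square part}\label{sec:computing}

\subsection{An exact formula}
For an isogeny $\phi:A\to B$ of $\ell$-power degree, let $R(\phi)\subseteq\Sel(\phi)$ be the preimage of $D(A)$. If $\Sha(A)$ is finite, this is just $B(\Q)/\phi A(\Q)$. Put
\[V_i:=R(\eta_{d_i})\subseteq H^1(\Q,\Z/\ell\Z),\qquad W_i:=R(\eta_{d_i}^\vee)\subseteq\Q^\times/\Q^{\times\ell}.\]
Let $V_H$ be the space of $(\chi_i)\in\prod V_i$ such that $\sum a_i\chi_i=0$ for every $a\in H^\perp$, the characters being written additively. Let $W_H$ be the image of the map
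\[\pi:\prod W_i\to\Hom(H,\Q^\times/\Q^{\times\ell}),\qquad \pi(x_1,\dots,x_n)(h)=\prod x_i^{h_i}.\]
Finally, for each prime $p$ set $I_p=\{i:p\in T_i\}$, $J_p=\{i:p\in U_i\}$ and
\[t_p:=\dim\bigl(H\cap\F_\ell^{J_p}\bigr)-\dim\pr_{I_p}(H).\]

For surfaces with finite $\Sha$, the next proposition is a form of the Cassels--Tate equation used in \cite{Keil,KK}. The idea of replacing Mordell--Weil groups by Selmer groups to avoid a finiteness hypothesis is taken from \cite{DD}.

\begin{proposition}\label{prop:exact}
We have
\[s(B)\equiv\sum_pt_p+\dim V_H+\dim W_H\pmod2 .\]
Moreover, $\dim V_i+\dim W_i\equiv|T_i|+|U_i|\pmod 2$ for every $i$.
\end{proposition}

\begin{proof}
Let $A=\prod E_i$ and let $\phi:A\to B$ be the quotient map. Since $\phi D(A)=D(B)$, the snake lemma and \eqref{eq:descent} identify the kernel of $\Shan(A)\to\Shan(B)$ with $\Sel(\phi)/R(\phi)$. By the same argument and Theorem~\ref{thm:CT}, its cokernel is dual to $\Sel(\phi^\vee)/R(\phi^\vee)$. As $s(A)$ is even, we obtain
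\begin{equation}\label{eq:four}
s(B)\equiv\dim\Sel(\phi)-\dim\Sel(\phi^\vee)+\dim R(\phi)+\dim R(\phi^\vee)\pmod2 .
\end{equation}

The module $H$ is a direct summand of $\F_\ell^n$, so
\[L_p(\phi)=\bigl(H\otimes H^1(\Q_p,\Z/\ell\Z)\bigr)\cap\prod_iL_p(\eta_{d_i}).\]
The space $H^1(\Q_p,\Z/\ell\Z)$ has a basis consisting of an unramified character and, if $p\equiv0,1\bmod\ell$, a ramified one. Expand an element of $H\otimes H^1(\Q_p,\Z/\ell\Z)$ in this basis. By Theorem~\ref{thm:Fisher}, it lies in $L_p(\phi)$ exactly when its unramified coefficient vanishes on $I_p$ and its ramified coefficient is supported on $J_p$. If there is no ramified character, then $J_p$ is empty. Hence $\dim L_p(\phi)-\dim H=t_p$, and by Theorem~\ref{thm:GW} the first two terms of \eqref{eq:four} add up to $\sum_pt_p$.

Since $D(A)=\prod D(E_i)$, we have $R(\phi)=H^1(\Q,H)\cap\prod V_i=V_H$.

It remains to find $R(\phi^\vee)$. Write the product isogeny $\eta=\prod\eta_{d_i}:A\to A'$ as $\psi\circ\phi$. On kernels, $\psi^\vee$ induces the restriction map $\Hom(\F_\ell^n,\mu_\ell)\to\Hom(H,\mu_\ell)$. It maps the first of the exact sequences
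\begin{gather*}
0\to A^\vee(\Q)/\eta^\vee A'^{\vee}(\Q)\to R(\eta^\vee)\to D(A'^{\vee})[\eta^\vee]\to0,\\
0\to A^\vee(\Q)/\phi^\vee B^\vee(\Q)\to R(\phi^\vee)\to D(B^\vee)[\phi^\vee]\to0
\end{gather*}
to the second. The map on the left is the natural surjection. The map on the right is surjective because $\psi^\vee D(A'^{\vee})=D(B^\vee)$. So $R(\phi^\vee)$ is the image of $R(\eta^\vee)=\prod W_i$, which is $W_H$. This proves the first assertion.

The second assertion is the case $n=1$, $H=\F_\ell$, in which $B$ is an elliptic curve.
\end{proof}

\subsection{The formula for typical parameters}
The Selmer groups of different curves are usually linearly independent. This comes from Lemma~\ref{lem:shared} and the following observation.

\begin{lemma}\label{lem:fixed}
A fixed nontrivial element of $\Q^\times/\Q^{\times\ell}$ lies in $\Sel(\eta_d^\vee)$ only for a set of $d$ of density zero. The same is true for a fixed nontrivial character and $\Sel(\eta_d)$.
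\end{lemma}
\begin{proof}
A nontrivial class $x$ is not an $\ell$th power in $\Q(\zeta_\ell)$. By Chebotarev's theorem, the primes $p\equiv1\bmod\ell$ with $x\notin\Q_p^{\times\ell}$ therefore have positive density. If $x\in\Sel(\eta_d^\vee)$, none of them divides $F(u,v)$. But $F$ has a root modulo each of them. So the upper density of such $d$ is at most every finite partial product of $\prod(1-\frac1{p+1})$ over these primes, and hence is zero. For a character $\chi$, argue in the same way with the primes such that $\chi(p)\ne1$, none of which can divide $u$.
\end{proof}

Define $\epsilon(d):=|U(d)|+\dim R(\eta_d)$. Fix $H$ and $d_1,\dots,d_r$, where $0\le r<n$, and put
\[c_p:=t_p+\#\{i>r:\pr_i(H)\ne0,\ p\in T_i\}+\#\{i>r:e_i\in H,\ p\in U_i\}.\]
The integer $c_p$ depends only on the pairs $(u_i,v_i)$ modulo $p$, or modulo $25$ if $p=\ell=5$.

\begin{proposition}\label{prop:typical}
There is an integer $C$, depending only on $H$ and $d_1,\dots,d_r$ and equal to $0$ if $r=0$, with the following property. For all large $Y$, the congruence
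\[s(B)\equiv C+\sum_{\substack{i>r\\ i\text{ glued}}}\epsilon(d_i)+\sum_{p\le Y}c_p\pmod2\]
holds outside a set of tuples $(d_{r+1},\dots,d_n)$ of upper density $O_n(1/Y)$.
\end{proposition}

\begin{proof}
Take $Y$ larger than $\ell$ and all primes in $T_i\cup U_i$ for $i\le r$. By Lemma~\ref{lem:shared}, we may assume that each $p>Y$ lies in $T_i\cup U_i$ for at most one $i$. Then $c_p$ is even for $p>Y$. Indeed, if $p\in T_i$, then $t_p=-1$ when $\pr_i(H)\ne0$ and $t_p=0$ otherwise. If $p\in U_i$, then $t_p=1$ when $e_i\in H$ and $t_p=0$ otherwise.

Only finitely many classes in $H^1(\Q,\Z/\ell\Z)$ and in $\Q^\times/\Q^{\times\ell}$ are unramified at all $p>Y$. By Lemma~\ref{lem:fixed}, we may assume that no nontrivial such class lies in $V_i$ or $W_i$ for any $i>r$.

Consider a relation $\sum a_i\chi_i=0$ with $\chi_i\in V_i$. At a prime $p>Y$ at most one term can ramify, so none does. Hence $a_i\chi_i=0$ for every $i>r$. In the same way, a relation $\prod x_i^{h_i}=1$ with $x_i\in W_i$ forces $x_i^{h_i}=1$ for every $i>r$. Now $e_i\in H$ if and only if $a_i=0$ for all $a\in H^\perp$. It follows that
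\[V_H=Z\times\prod_{i>r,\ e_i\in H}V_i,\qquad \ker\pi=Z'\times\prod_{i>r,\ \pr_i(H)=0}W_i,\]
where $Z\subseteq\prod_{i\le r}V_i$ and $Z'\subseteq\prod_{i\le r}W_i$ depend only on the fixed data. Therefore, for a suitable constant $C$,
\[\dim V_H+\dim W_H=C+\sum_{i>r,\ e_i\in H}(\dim V_i+\dim W_i)+\sum_{i>r,\ i\text{ glued}}\dim W_i .\]
By the second assertion of Proposition~\ref{prop:exact}, the terms of the first sum are congruent to $|T_i|+|U_i|$, and those of the second to $|T_i|+\epsilon(d_i)$. The first assertion of that proposition now gives the result.
\end{proof}

For the surfaces $B_{d_1,d_2}$ with $r=0$, both indices are glued. We have $c_p=1$ if $p$ lies in $T_1\cap T_2$ or in $U_1\cap U_2$, and $c_p=0$ otherwise. Using Lemma~\ref{lem:shared} again and letting $Y\to\infty$, we find that for almost all pairs
\begin{equation}\label{eq:surface}
s(B_{d_1,d_2})\equiv\epsilon(d_1)+\epsilon(d_2)+|T_1\cap T_2|+|U_1\cap U_2|\pmod2 .
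\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{The parity of \texorpdfstring{$|U(d)|$}{|U(d)|} is equidistributed}
In this subsection and the next, $\ell=5$.

\begin{proposition}\label{prop:parity}
For every fixed class $(a,b)\bmod M$,
\[\sum_{\substack{d\in\cF(N)\\(u,v)\equiv(a,b)\bmod M}}(-1)^{|U(d)|}=o(N^2).\]
\end{proposition}

\begin{proof}
After splitting the class, we may assume that $25\mid M$ and $\gcd(a,b,M)=1$. Let $K=\Q(\sqrt5)$, whose ring of integers $\cO$ is a principal ideal domain. Put $\theta=(11+5\sqrt5)/2$. Then $F(u,v)$ is the norm of $u+v\theta$, and $\Z[\theta]$ has index $5$ in $\cO$. For an ideal $\fb$ prime to $M$, set $f(\fb)=0$ if $\fb$ is divisible by a rational prime, and otherwise set
\[f(\fb)=(-1)^{\#\{p\,\equiv\,1\bmod5\ :\ p\,\mid\,\Nm\fb\}}.\]

Let $\kappa$ be the quadratic character of $\Q(\zeta_5)/K$. On prime ideals of degree one not dividing $M$ we have $f=-\kappa$. So for a unitary Hecke character $\xi$, the Dirichlet series of $f\xi$ is the product of that of $\mu\kappa\xi$ and a series converging absolutely at $s=1$. By \eqref{eq:Hecke},
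\begin{equation}\label{eq:twisted}
\sum_{\Nm\fb\le X,\ (\fb,M)=1}f(\fb)\xi(\fb)=o(X).
\end{equation}

Through any generator, an ideal $\fb$ prime to $M$ defines an element $[\fb]$ of
\[\mathcal C=\bigl((\cO/5M\cO)^\times\times(K\otimes\R)^\times\bigr)/\cO^\times .\]
This group is the product of its compact subgroup $\mathcal C^1$ of elements of absolute norm $1$ and the positive real scalars. The characters of $\mathcal C^1$ give unitary Hecke characters. From \eqref{eq:twisted}, partial summation and the Stone--Weierstrass theorem, we deduce that $\sum_\fb f(\fb)\Psi([\fb]/N)=o(N^2)$ for every continuous function $\Psi$ on $\mathcal C$ with compact support.

Let $\beta_0\in(\cO/5M\cO)^\times$, and let $w$ be continuous with compact support on $(K\otimes\R)^\times$. Take for $\Psi$ the sum of the translates of $\mathbf 1_{\beta_0}\times w$ by $\cO^\times$. This gives
\begin{equation}\label{eq:region}
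\sum_{\beta\equiv\beta_0\bmod 5M}f(\beta\cO)\,w(\beta/N)=o(N^2).
\end{equation}
Since $|f|\le1$, the same holds when $w$ is the indicator function of a parallelogram in $K\otimes\R$. Indeed, this function differs from an admissible $w$ only in arbitrarily thin neighbourhoods of finitely many line segments.

Fix a generator $\delta$ of each ideal composed of primes dividing $M$. For $(u,v)$ in the given class, write $u+v\theta=\delta\beta$ with $\beta$ prime to $M$. Then $f(\beta\cO)$ vanishes exactly when $\gcd(u,v)>1$. Otherwise it equals $(-1)^{|U(d)|}$, up to a sign which depends only on the class. For fixed $\delta$, the element $\beta$ runs over certain invertible classes modulo $5M$ in $N$ times a fixed parallelogram. By \eqref{eq:region}, each $\delta$ contributes $o(N^2)$.

Finally, fix $k$. For all but finitely many $\delta$, the element $u+v\theta$ is divisible by the $k$th power of a prime ideal dividing $M$. Such pairs have upper density $O_M(2^{-k})$, and we let $k\to\infty$.
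\end{proof}

\subsection{The Selmer group of \texorpdfstring{$\eta_d$}{eta} is almost always zero}

\begin{theorem}\label{thm:vanish}
Let $\ell=5$. The number of $d\in\cF(N)$ with $\Sel(\eta_d)\ne0$ is $O(N^2/\log\log N)$.
\end{theorem}

We first deduce the two main theorems from this statement.

\begin{theorem}\label{thm:density}
Let $\ell=5$ and $0\le r<n$. Fix $d_1,\dots,d_r$ and a subspace $H\subseteq\F_5^n$ for which some index $i>r$ is glued. Then the tuples $(d_{r+1},\dots,d_n)$ for which $s(B)$ is odd have density $1/2$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:vanish}, we may replace $\epsilon(d_i)$ by $|U_i|$ in Proposition~\ref{prop:typical}. Choose a glued index $j>r$ and fix all parameters except $d_j$. The right side of the congruence is then $|U_j|$ plus a function of $(u_j,v_j)$ modulo $M=25\prod_{p\le Y}p$. Apply Proposition~\ref{prop:parity} to each of the finitely many classes modulo $M$. It shows that the corresponding signs sum to $o(N^2)$ over $d_j\in\cF(N)$, uniformly in the other parameters. So the mean of $(-1)^{s(B)}$ is $O_n(1/Y)+o(1)$. As $Y$ is arbitrary, this mean tends to zero.
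\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\ell=5$. For almost all pairs $(d_1,d_2)$,
\[s(B_{d_1,d_2})\equiv|T(d_1)\cap T(d_2)|+|U(d_1)\cup U(d_2)|\pmod 2.\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:vanish}, we may put $\epsilon(d_i)=|U_i|$ in \eqref{eq:surface}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $N$ be large and write $L=\log\log N$. Put $y=\exp((\log N)^{0.01})$, and let $z$ be the largest number of the form $2^iy$ not exceeding $\exp((\log N)^{0.99})$. Then
\[\sum_{y<p\le z}\frac1p=0.98L+O(1).\]

\smallskip
\emph{Step 1: removing atypical parameters.} For a prime $q\equiv\pm1\bmod5$, the form $F$ has $2q-1$ zeros modulo $q$. If $k\le N^{1/5}$ is a squarefree product of such primes, then $k\mid F(u,v)$ for $g(k)N^2+O(kN)$ pairs $1\le u,v\le N$. Let $\mathcal Q$ be a set of such primes up to $N^{1/10}$, and put $\sigma=\sum_{q\in\mathcal Q}g(q)$. Expanding the square gives
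\begin{equation}\label{eq:Turan}
\sum_{u,v\le N}\bigl(\#\{q\in\mathcal Q:q\mid F(u,v)\}-\sigma\bigr)^2\ll N^2(\sigma+1).
\end{equation}
For the primes $q\equiv1\bmod5$ we have $\sigma=L/2+O(1)$. For the primes $q\equiv-1\bmod5$ with $q>z^{18}$ we have $\sigma=L/200+O(1)$. Also $0<|F(u,v)|\le12N^2$, so $F(u,v)$ has $O(1)$ prime factors above $N^{1/10}$. By \eqref{eq:Turan}, after removing $O(N^2/L)$ parameters, we may assume that $F(u,v)$ has at most $0.6L$ distinct prime factors $q\equiv1\bmod5$, and at least one prime factor $q\equiv-1\bmod5$ with $q>z^{18}$.

Suppose that $\chi$ is a nontrivial element of $\Sel(\eta_d)$ for one of the remaining $d$. Its conductor is $m$ or $25m$, where $m\mid F(u,v)$ is a squarefree product of primes congruent to $1$ modulo $5$. Our assumptions give
\begin{equation}\label{eq:m}
\omega(m)\le0.6L\qquad\text{and}\qquad m\le12N^2/z^{18}.
\end{equation}
Each $m$ belongs to at most $5\cdot4^{\omega(m)}$ primitive characters of order $5$. Let $S(\chi)$ be the number of $d\in\cF(N)$ with $\chi\in\Sel(\eta_d)$. It suffices to bound $\sum S(\chi)$ over the primitive characters of order $5$ that satisfy \eqref{eq:m}.

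\smallskip
\emph{Step 2: sieving for one character.} If $u,v$ are coprime and $m\mid F(u,v)$, then $(u,v)$ lies in one of the $2^{\omega(m)}$ lattices
\[\Lambda=\{(u,v)\in\Z^2:u\equiv\rho v\bmod m\},\qquad \rho^2+11\rho-1\equiv0\bmod m .\]
Each has determinant $m$. On a nonzero vector of $\Lambda$, the form $F$ takes a nonzero value divisible by $m$. So every nonzero vector of $\Lambda$ has length $\gg\sqrt m$. For any $k\ge 1$, a coset of $k\Lambda$ therefore has
\[\frac{N^2}{mk^2}+O\Bigl(\frac N{k\sqrt m}+1\Bigr)\]
points in $(0,N]^2$. If $k$ is squarefree and prime to $m$, then $\Lambda/k\Lambda\cong(\Z/k\Z)^2$ by reduction. Since $N/\sqrt m\gg z^9$ by \eqref{eq:m}, we get
\begin{equation}\label{eq:count}
\#\{(u,v)\in\Lambda\cap(0,N]^2:k\mid uv\}=g(k)\frac{N^2}m+O\Bigl(\frac{k^2N}{\sqrt m}\Bigr).
\end{equation}

Let $\mathcal P_\chi$ be the set of primes $y<p\le z$ with $p\nmid m$ and $\chi(p)\ne1$. If $\chi\in\Sel(\eta_d)$, then no prime of $\mathcal P_\chi$ divides $uv$. We apply \eqref{eq:sieve} to the products $uv$. By \eqref{eq:count}, the remainder term is $O(z^8N/\sqrt m)=O(N^2/(mz))$. Hence
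\begin{equation}\label{eq:S}
S(\chi)\ll\frac{2^{\omega(m)}N^2}{m}\Bigl(\exp\Bigl(-2\sum_{p\in\mathcal P_\chi}\frac1p\Bigr)+\frac1z\Bigr).
\end{equation}

\smallskip
\emph{Step 3: good characters.} Call $\chi$ \emph{good} if
\begin{equation}\label{eq:good}
\Bigl|\sum_{X<p\le2X}\frac{\chi^j(p)}p\Bigr|\le\frac1{(\log X)^2}
\end{equation}
for $1\le j\le4$ and all $X=2^iy$ with $y\le X<z$. Otherwise call $\chi$ \emph{bad}. For $p\nmid5m$, the indicator of $\chi(p)\ne1$ is $\frac45-\frac15\sum_{j=1}^4\chi^j(p)$. The primes $p>y$ dividing $m$ have reciprocal sum $O((\log N)/y)$. So for good $\chi$,
\[\sum_{p\in\mathcal P_\chi}\frac1p=\frac45\cdot0.98L+O(1).\]
By \eqref{eq:m} and \eqref{eq:S},
\[\sum_{\chi\text{ good}}S(\chi)\ll\frac{N^2\,4^{0.6L}}{(\log N)^{1.568}}\prod_{\substack{p\le12N^2\\p\equiv1\bmod5}}\Bigl(1+\frac2p\Bigr)\ll\frac{N^2}{(\log N)^{0.23}},\]
because $0.6\log4<0.832$ and the product is $O((\log N)^{1/2})$.

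\smallskip
\emph{Step 4: bad characters.} We have $(\log N)^{40}=(\log y)^{4000}$. By the Siegel--Walfisz theorem, every character of order $5$ and conductor at most $(\log N)^{40}$ is therefore good.

Let $(\log N)^{40}<Q\le N^2$, let $X$ be as in \eqref{eq:good}, and put $k=\lceil2\log Q/\log X\rceil$. Then $Q^2\le X^k$ and $k\le\log N$. Write
\[\Bigl(\sum_{X<p\le2X}\frac{\chi(p)}p\Bigr)^k=\sum_{b\le(2X)^k}a_b\chi(b).\]
The coefficients do not depend on $\chi$, and they satisfy
\[\sum|a_b|^2\le k!\Bigl(\sum_{X<p\le2X}p^{-2}\Bigr)^k\le k!\,X^{-k}.\]
By \eqref{eq:LS}, the number of primitive characters of conductor at most $Q$ that violate \eqref{eq:good} for this $X$ and $j=1$ is at most
\[2^{k+1}k!\,(\log X)^{4k}\le(\log N)^{6k}\le(\log N)^6\,Q^{12L/\log y}\le(\log N)^6\,Q^{1/2}.\]
There are $O(\log N)$ values of $X$, and the four characters $\chi^j$ are primitive of the same conductor. So there are $O(Q^{1/2}(\log N)^7)$ bad characters of conductor at most $Q$. For a character of conductor in $(Q/2,Q]$, the bound \eqref{eq:S} gives $S(\chi)\ll N^2Q^{-3/4}$. Summing over powers of two $Q>(\log N)^{40}$, we obtain
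\[\sum_{\chi\text{ bad}}S(\chi)\ll N^2(\log N)^{-3}.\]
Together with Steps 1 and 3, this proves the theorem.
\end{proof}

\subsection{Both parities have positive lower density for \texorpdfstring{$\ell=7$}{l=7}}
When $F$ is cubic, the conductor $m$ can be as large as $N^3$, and Step~2 breaks down. We therefore treat $\epsilon(d)$ as an unknown function. It is enough that the last two terms of \eqref{eq:surface} are far from being a function of $d_1$ plus a function of $d_2$.

\begin{theorem}\label{thm:seven}
Let $\ell=7$. The pairs $(d_1,d_2)$ for which $s(B_{d_1,d_2})$ is odd have lower density at least $1/4$ and upper density at most $3/4$.
\end{theorem}

\begin{proof}
Give $\mathbb P^1(\F_p)$ the uniform probability measure. Let $K_p$ be the self-adjoint operator on $L^2(\mathbb P^1(\F_p))$ whose kernel is $(-1)^{c_p}$, viewed as a function of the reductions of $d_1$ and $d_2$. Then $\|K_p\|\le1$.

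Fix a large $Y$. For a point of $\prod_{p\le Y}\mathbb P^1(\F_p)$, let $f_N$ be the mean of $(-1)^{\epsilon(d)}$ over the $d\in\cF(N)$ that reduce to this point. Then $|f_N|\le1$. By Proposition~\ref{prop:typical} and equidistribution, the mean of $(-1)^{s(B_{d_1,d_2})}$ over $\cF(N)^2$ is
\[\Bigl\langle\Bigl(\bigotimes_{p\le Y}K_p\Bigr)f_N,\ f_N\Bigr\rangle+O(1/Y)+o(1).\]
The inner product has absolute value at most $\prod_{p\le Y}\|K_p\|$.

Suppose that $p\not\equiv0,1\bmod7$. Then the kernel of $K_p$ is $-1$ when both points lie in $\{0,1,\infty\}$, and $1$ otherwise. With $a=3/(p+1)$, the nonzero eigenvalues of $K_p$ are those of the matrix $\left(\begin{smallmatrix}1-a&a\\1-a&-a\end{smallmatrix}\right)$. Hence
\[\|K_p\|=\tfrac12\Bigl(|1-2a|+\sqrt{1+4a(1-a)}\Bigr).\]
This gives the following upper bounds.
\[\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
p&3&5&11&13&17&19&23\\ \hline
\|K_p\|\le&0.912&0.708&0.912&0.933&0.957&0.965&0.975\\ \hline
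\end{array}\]
Their product is less than $1/2$. Letting $Y\to\infty$, we see that every limit point of the mean of $(-1)^{s(B_{d_1,d_2})}$ lies in $[-1/2,1/2]$, which proves the theorem.
\end{proof}

\end{document}
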